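\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\numberwithin{equation}{section}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\newcommand{\mH}{\mathcal H}
\newcommand{\mV}{\mathcal V}
\newcommand{\mF}{\mathcal F}
\newcommand{\mD}{\mathcal D}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Conformal submersions on conformally flat spheres]{Conformal submersions and harmonic morphisms on conformally flat spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, up to conformal transformations, the Hopf fibrations are the only conformal submersions with connected fibers on a sphere of dimension at least $4$. This determines the conformally flat metrics on these spheres which carry a submersive harmonic morphism. More generally, every Riemannian foliation of a conformally flat sphere of dimension at least $4$ is Riemannian for a round metric. On the $3$-sphere we construct an infinite dimensional family of conformal submersions. The main tool is the Jacobi equation along complex null geodesics.
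\end{abstract}

\maketitle

\section{Introduction}
A submersion is a harmonic morphism if it is harmonic and horizontally conformal. These two conditions together are very restrictive, see \cite{BW} and \cite{Br}. Heller \cite{He1} asked which conformally flat metrics on $S^3$ admit a global harmonic morphism. For submersions whose horizontal distribution has nowhere vanishing curvature, he found only the round metric and the Hopf fibration. There is a parallel rigidity theorem in metric geometry: by Gromoll and Grove \cite{GG} and Wilking \cite{W1}, the Riemannian submersions of round spheres with connected fibers are the Hopf fibrations. Lytchak and Wilking \cite{LW} completed the corresponding classification of Riemannian foliations.

Behind both results lies a question of conformal geometry: What are the conformal submersions of a sphere? We answer it for every $S^m$ with $m\geq4$. Up to conformal transformations, a smooth conformal submersion with connected fibers is one of the Hopf fibrations
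$$S^{2l+1}\to\C P^l,\qquad S^{4l+3}\to\mathbb HP^l,\qquad S^{15}\to S^8,$$
see Theorem \ref{hopf}. The map need not be harmonic, and there is no assumption on the geometry of the fibers, the horizontal distribution or the target. This follows from our main result, Theorem \ref{main}: a Riemannian foliation of a conformally flat $S^m$, $m\geq4$, is Riemannian for a round metric in the same conformal class. As consequences we obtain all submersive harmonic morphisms on these spheres, and all conformal foliations of codimension at least $3$. Dimension $3$ is a true exception. We do not classify the conformal submersions $S^3\to S^2$, but we write down an infinite dimensional family of them in Theorem \ref{three}.

The closest earlier results concern fibers of dimension one and need a further hypothesis. Pantilie \cite{P} classified harmonic morphisms with such fibers on real analytic conformally flat manifolds of dimension at least $4$. Heller \cite{He2} treated conformal fibrations of $S^3$ by round circles. Zawadzki \cite{Za} treated conformal submersions with geodesic fibers from round spheres onto Einstein manifolds. Our proof reduces the conformal problem to the metric one, and so it relies on \cite{GG}, \cite{W1} and \cite{LW}. Gromoll and Grove exploit that Jacobi fields are explicit in constant curvature. For a conformally flat metric this remains true along complex null geodesics. We use these to show that the horizontal part of the Schouten tensor is constant along the leaves. The round metric is then found as a circumcenter in hyperbolic space.

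\section{Harmonic Morphisms and Riemannian Foliations}
We fix the notation, state the known results we need, and derive the curvature equations of a Riemannian foliation of a conformally flat space. General references are \cite{BW}, \cite{GW} and \cite{Mo}. All objects are smooth, and manifolds are connected. Fibers and leaves have positive dimension and positive codimension.

\subsection{Conformal Submersions}
A submersion or a foliation of $(M,g)$ splits $TM$ into the vertical bundle $\mV$, tangent to the fibers, and the horizontal bundle $\mH=\mV^\perp$. Throughout, $m$ is the dimension of $M$, $k$ is the rank of $\mV$, and $n=m-k$.

\begin{Def}
A submersion $\pi\colon(M,g)\to(N,h)$ is conformal if $\pi^*h=\Lambda^2g$ on $\mH$ for a positive function $\Lambda$, the dilation. It is Riemannian if $\Lambda=1$. A foliation of $(M,g)$ is conformal, or Riemannian, if it is locally given by submersions of this kind.
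\end{Def}

A conformal submersion is Riemannian for the metric $\Lambda^2g$. Hence conformal submersions of the round sphere amount to Riemannian submersions of conformally flat spheres. A harmonic morphism is a map which pulls back local harmonic functions to harmonic functions. By the theorem of Fuglede and Ishihara, see \cite{BW}, a submersion has this property exactly if it is harmonic and conformal.

\subsection{Riemannian Foliations of Spheres}
The first of the following two theorems is topological, and holds for every metric.

\begin{The}[\cite{Gh}, {\cite[Theorem 1.1]{LW}}]\label{top}
Let $\mF$ be a Riemannian foliation of $S^m$ for an arbitrary metric. Then $k=1$ and $m$ is odd, or $k=3$ and $m\equiv3\bmod4$, or $k=7$ and $m=15$. If $k>1$, all leaves are compact.
\end{The}

If all leaves are compact, the leaf space is an orbifold. Over its regular part, which is open and dense, $\mF$ is given by a Riemannian submersion with compact connected fibers.

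\begin{The}[\cite{GG}, \cite{W1}, {\cite[Corollary 1.2]{LW}}]\label{round}
Up to isometry, a Riemannian foliation of a round sphere is the orbit foliation of an isometric action of $\R$ or $\mathrm{SU}(2)$ with discrete isotropy groups, or the Hopf fibration $S^{15}\to S^8$. A Riemannian submersion of a round sphere with connected fibers is a Hopf fibration.
\end{The}

\subsection{Curvature of Foliated Conformally Flat Manifolds}
Let $(M,g)$ be conformally flat with $m\geq4$, and write $g=\la\,,\ra$. The curvature is given by the Schouten tensor $P$,
\begin{equation}\label{curv}
R(X,Y)Z=P(Y,Z)X-P(X,Z)Y+\la Y,Z\ra PX-\la X,Z\ra PY.
\end{equation}
By the second Bianchi identity, $\nabla P$ is totally symmetric.

Let $\mF$ be a Riemannian foliation of $M$, locally given by $\pi\colon M\to(N,h)$. A function or horizontal tensor is called basic if it is locally the lift of one on $N$. The tensor $P$ has diagonal blocks $P^h$ on $\mH$ and $P^v$ on $\mV$, and a mixed block $\rho\colon\mH\to\mV$. For horizontal $X,Y$ and vertical $U$ we set
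$$A_XY=(\nabla_XY)^v=\tfrac12[X,Y]^v,\qquad B_XU=(\nabla_UX)^v,\qquad q=\la X,X\ra .$$
The endomorphism $B_X$ is symmetric, and $\nabla_UX=B_XU-A_X^*U$ if $X$ is basic. We often omit the index $X$.

Let $\bar\nabla$ be the connection induced on $\mH$ and $\mV$ by projection. If a tensor $F(X)$ depends polynomially on a horizontal vector $X$, we put
$$F'(X)=(\bar\nabla_XF)(X).$$
This is the derivative along the horizontal geodesic with velocity $X$. It obeys the Leibniz rule, and $X'=0$, $q'=0$. The tensor $F'$ is again polynomial in $X$, and it is basic if $F$ is basic.

\begin{Pro}\label{eqs}
Let $R^N_X=R^N(\,.\,,X)X$. For horizontal $X$ and $Y$,
\begin{align}
B'+B^2&=AA^*-P(X,X)-qP^v,\label{ric}\\
A'Y+2BAY&=q\,\rho Y-\la X,Y\ra\rho X,\label{dA}\\
\la R^N_XY,Y\ra&=P(X,X)|Y|^2+qP(Y,Y)\label{on}\\
&\qquad-2P(X,Y)\la X,Y\ra+3|AY|^2,\notag\\
3\la AY,\rho X\ra&=(\bar\nabla_XP^h)(Y,X)-(\bar\nabla_YP^h)(X,X).\label{cod}
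\end{align}
If $P^h$ is basic, then also
\begin{equation}\label{drho}
\rho'X=AP^hX-2B\rho X.
\end{equation}
\end{Pro}
\begin{proof}
Varying the horizontal lift of a geodesic of $N$ gives vertical Jacobi fields $J$ with arbitrary initial value. They satisfy $\nabla_XJ=BJ-A^*J$, hence
$$\nabla_X\nabla_XJ=(B'+B^2-AA^*)J-(A'+2BA)^*J.$$
The Jacobi equation and \eqref{curv} yield \eqref{ric} and \eqref{dA}. Equation \eqref{on} is O'Neill's formula, and \eqref{cod} is the identity $(\nabla_XP)(Y,X)=(\nabla_YP)(X,X)$. Finally, for basic $X$,
\begin{align*}
(\nabla_XP)(X,U)&=\la\rho'X+AP^hX,U\ra,\\
(\nabla_UP)(X,X)&=U(P(X,X))+2\la AP^hX-B\rho X,U\ra.
\end{align*}
Equating the two gives \eqref{drho}.
\end{proof}

\section{Null Geodesics and the Schouten Tensor}\label{null}
In this section we prove that $P^h$ is basic. We keep the setting of Proposition \ref{eqs} and assume
\begin{equation}\label{dim}
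n\geq k+3,\qquad\text{or}\qquad n=k+1\ \text{is even and at least }4.
\end{equation}
By Theorem \ref{top} this always holds on $S^m$ with $m\geq4$. The second alternative contains the dimensions of $S^7\to S^4$ and $S^{15}\to S^8$, and it takes most of the work.

\subsection{A Rational Invariant}
We extend all tensors complex multilinearly. A null vector is a vector $X\in\mH_x\otimes\C$ with $X\neq0$ and $q=0$. Since $n\geq4$, the null cone is an irreducible normal variety, and a polynomial vanishing on it is divisible by $q$. The word generic refers to the Zariski topology of this cone.

Let $X$ be null, and let $X^\perp$ be its orthogonal space in $\mH_x\otimes\C$. The quotient $X^\perp/X$ has dimension $n-2$ and a non-degenerate scalar product. The map $A_X$ induces
$$a=a_X\colon X^\perp/X\to\mV_x\otimes\C,\qquad aa^*=AA^*.$$
We consider the rational function
$$W(\lambda)=W_{x,X}(\lambda)=\lambda-a^*(\lambda+B_X)^{-1}a$$
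with values in the endomorphisms of $X^\perp/X$. To compare two points $x,y$ of a fiber of $\pi$, we identify $\mH_x$ and $\mH_y$ by $d\pi$.

The next lemma is a form of the transversal Jacobi equation, compare \cite{W2}, along the null geodesic with velocity $X$. This geodesic is only needed as a formal power series, so we make no analyticity assumption.

\begin{Lem}\label{jacobi}
Let $X$ be a null vector at a point of $N$. For each $x$ in the fiber over this point there is a formal Laurent series
$$\lambda_x(u)=u^{-1}-\tfrac13P_x(X,X)\,u+O(u^2)$$
such that $W_{x,X}(\lambda_x(u))$ does not depend on $x$.
\end{Lem}
\begin{proof}
To a polynomial tensor $F$ we associate the series $F(t)=\sum_jF^{(j)}(X)t^j/j!$, evaluated at $x$. This respects products and turns the prime into $\partial_t$. Moreover $X(t)=X$ and $q(t)=0$. Let $p(t)$ be the series of $P(X,X)$. Let $a(t)$ and $R(t)$ be the series induced on $X^\perp/X$ by those of $A_X$ and $R^N_X$. Equations \eqref{ric}, \eqref{dA} and \eqref{on} become
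$$B'=-B^2+aa^*-p,\qquad a'=-2Ba,\qquad R=p+3a^*a.$$
Since $R^N$ is basic, $R(t)$ does not depend on $x$.

Let $\theta\in\C[[t,u]]$ be the unique solution of
$$\partial_t\theta=-1-p(t)\theta^2,\qquad\theta(u,u)=0.$$
Then $\lambda=1/\theta$ satisfies $\lambda'=\lambda^2+p$. Put $G=(\lambda+B(t))^{-1}$ and $T=a^*Ga$. We find $G'=-(\lambda-B)G-Gaa^*G$, and therefore
$$T'=-a^*(\lambda+3B)Ga-T^2=-3a^*a+2\lambda T-T^2 .$$
This says $(\lambda-T)'=(\lambda-T)^2+R$. The inverse
$$\Theta=(\lambda-T)^{-1}=\theta\bigl(1-\theta^2a^*(1+\theta B)^{-1}a\bigr)^{-1}$$
is a power series in $t$ and $u$, and it solves
$$\partial_t\Theta=-1-\Theta R(t)\Theta,\qquad\Theta(u,u)=0.$$
This problem has only one formal solution, so $\Theta$ does not depend on $x$. Now set $t=0$ and $\lambda_x(u)=1/\theta(0,u)$, and note that $\theta(0,u)=u+\frac13p(0)u^3+O(u^4)$.
\end{proof}

So the points of a fiber give parametrizations of one rational curve. A degree count shows that they are birational, with one possible exception.

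\begin{Lem}\label{luroth}
Either the matrix entries of $W$ generate the field $\C(\lambda)$, or $n=k+1$ and
$$W(\lambda)=\Bigl(\lambda-\frac{z}{\lambda+\beta}\Bigr)\Id$$
for complex numbers $z\neq0$ and $\beta$.
\end{Lem}
\begin{proof}
By L\"uroth's theorem the entries generate a field $\C(\varphi)$, so $W=W_0\circ\varphi$ with $W_0$ rational. Suppose that $\varphi$ has degree $d\geq2$. We may assume $\varphi(\infty)=\infty$. As $W=\lambda+O(1/\lambda)$, this pole is simple, and we normalize $\varphi=\lambda+O(1/\lambda)$. Then $W_0(\mu)=\mu+O(1/\mu)$.

For a constant endomorphism $C$, the function $f_C=\det(W_0+C)$ has a pole of order $n-2$ at infinity. On the other hand,
$$f_C\circ\varphi=\det\begin{pmatrix}\lambda+C&a^*\\ a&\lambda+B\end{pmatrix}\Big/\det(\lambda+B)$$
has degree at most $n-2+k$. Hence
$$d(n-2)\leq d\deg f_C\leq n-2+k.$$
By \eqref{dim} this forces $n=k+1$, $d=2$ and $\deg f_C=n-2$. Thus $f_C$ has no finite pole, for any $C$. Up to sign, the entries of $W_0$ occur among the coefficients of $f_C$ as a polynomial in the entries of $C$. So $W_0$ has no finite pole either, and $W_0(\mu)=\mu\Id$. Therefore $W=\varphi\Id$ with $\varphi$ of degree $2$.
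\end{proof}

\subsection{The Trace-Free Part}
Let $\Sigma\subset M$ be the set of points at which $W$ is scalar for every null vector, while $a^*a\neq0$ for some null vector. At a point outside $\Sigma$, Lemma \ref{luroth} shows that the entries of $W$ generate $\C(\lambda)$ for generic $X$.

\begin{Lem}\label{sigma}
The set $\Sigma$ is nowhere dense.
\end{Lem}
\begin{proof}
The function $W$ is scalar exactly if all $a^*B^ja$ are scalar. So $\Sigma$ is the intersection of a closed and an open set, and it suffices to show that it has no interior.

Let $x\in\Sigma$, and let $X$ be a generic null vector at $x$. Then $W=\varphi\Id$ with $\varphi=\lambda-z/\lambda+\dots$ and $z\neq0$. This is not a M\"obius function. By Lemma \ref{luroth} we have $n=k+1$ and $a^*B^ja=z\beta^j$ for all $j\geq0$. In particular $a$ is injective, and the orthogonal space of its image is a non-null line. Moreover
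$$a^*(B-\beta)a=0=a^*(B-\beta)^2a.$$
So the image of $(B-\beta)a$ is an isotropic subspace of this line. Hence $(B-\beta)a=0$, and $B-\beta$ has rank at most $1$.

The function $\beta=\tr(BAA^*)/\tr(AA^*)$ is rational on the null cone, and homogeneous of degree $1$. It is a root of the monic polynomial $\det(\lambda-B_X)$. As the cone is normal, $\beta$ is a linear form in $X$, and this form is real. The $2\times2$ minors of $B_X-\beta(X)$ vanish on the null cone, so they are constant multiples of $q$. Each minor has a real zero $X\neq0$, since the two entries of its first row have a common one. Thus all minors vanish identically. A linear space of real symmetric matrices of rank at most $1$ has dimension at most $1$. Therefore
$$B_X=\beta(X)+\nu(X)\,U_0\otimes U_0$$
with a linear form $\nu$ and a unit vector $U_0\in\mV_x$.

We claim that $\nu=0$. Otherwise $\la A_XY,U_0\ra=0$ for all null $X$ and all $Y\perp X$. Take $X=e_1+ie_2$ and $Y=e_3$, with $e_1,e_2,e_3$ real and orthonormal. This shows that $A$ has values in $U_0^\perp$, a space of dimension $n-2$. Next, $z=\tr(A_XA_X^*)/(n-2)$ is a real quadratic form in $X$. For the same vectors, the real part of $a^*a=z$ reads
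$$|A_{e_1}e_3|^2-z(e_1)=|A_{e_2}e_3|^2-z(e_2).$$
Since $n\geq4$, the expression $|A_ee'|^2-z(e)-z(e')$ on orthonormal pairs is independent of $e$, and by symmetry it is constant. After adding a multiple of $q$ to $z$ we have
$$|A_ee'|^2=z(e)+z(e').$$
Let $z_1\geq\dots\geq z_n$ be the eigenvalues of $z$, with orthonormal eigenvectors $e_1,\dots,e_n$. The map $A_{e_1}\colon e_1^\perp\to U_0^\perp$ has a kernel, so $z_1+z_n\leq0$. But $z_{n-1}+z_n\geq0$. Hence $z_1=\dots=z_{n-1}=-z_n$, and $z_1>0$ because $A\neq0$. For each unit vector $e\perp e_n$, the map $A_e$ is then an isomorphism from $\{e,e_n\}^\perp$ onto $U_0^\perp$. So for $0\neq U\in U_0^\perp$ the $2$-form $\la A_XY,U\ra$ is non-degenerate on $e_n^\perp$. This is impossible, as $n-1$ is odd.

Thus $B_X$ is scalar at all points of $\Sigma$. At an interior point $B'$ is scalar as well, and by \eqref{ric} so is $aa^*$ for null $X$. But for generic $X$ the rank of $aa^*$ is $k-1$, which is neither $0$ nor $k$.
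\end{proof}

\begin{Pro}\label{tracefree}
The trace-free part of $P^h$ is basic. For every null vector $X$, the function $W_{x,X}$ is the same at all points $x$ of the fiber.
\end{Pro}
\begin{proof}
Let $x,y\notin\Sigma$ lie in one fiber, and let $X$ be generic. By Lemma \ref{jacobi} the series $\lambda_x$ and $\lambda_y$ generate the same subfield of $\C((u))$. So $\lambda_y$ is a M\"obius function of $\lambda_x$. Both series have the form $u^{-1}+O(u)$, hence they are equal. This gives
$$P_x(X,X)=P_y(X,X),\qquad W_{x,X}=W_{y,X}.$$
The second equation means that the coefficients $a^*B^ja$ agree. By continuity and Lemma \ref{sigma}, both equations hold for all null $X$ and all pairs $x,y$ in a common fiber. In particular $P^h_x-P^h_y$ is a multiple of the metric.
\end{proof}

\subsection{The Trace}
Null vectors do not see the trace of $P^h$. By Proposition \ref{tracefree} we can write
$$P^h=P_0-\tfrac32\,s\,g$$
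with a basic tensor $P_0$ and a function $s$. Let $I_XY=qY-\la X,Y\ra X$.

\begin{Lem}\label{QE}
There are basic symmetric endomorphisms $Q_X$ and $E_X$ of $\mH$, polynomial in $X$, such that
\begin{equation}\label{qe}
A_X^*A_X=Q_X+sI_X,\qquad A_X^*B_XA_X=E_X-\tfrac12(Xs)I_X.
\end{equation}
If $Q$ vanishes on an open set, then so does $E$.
\end{Lem}
\begin{proof}
The first formula is \eqref{on}. By \eqref{cod},
$$\la A_XY,\rho X\ra=C(X,Y)+\tfrac12\bigl(q\,Ys-\la X,Y\ra Xs\bigr),$$
where $3C(X,Y)=(\bar\nabla_XP_0)(Y,X)-(\bar\nabla_YP_0)(X,X)$ is basic. This also determines $\la A_XY,\rho Y\ra=-\la A_YX,\rho Y\ra$. We differentiate the first formula and use \eqref{dA}:
\begin{align*}
\la Q'Y,Y\ra&+(Xs)\la I_XY,Y\ra+4\la BAY,AY\ra\\
&=2q\la\rho Y,AY\ra-2\la X,Y\ra\la\rho X,AY\ra\\
&=-2q\,C(Y,X)-2\la X,Y\ra C(X,Y)-(Xs)\la I_XY,Y\ra.
\end{align*}
This is the second formula. If $Q=0$, then \eqref{on} shows that $N$ is conformally flat with Schouten tensor $P_0$. As $n\geq4$, this implies $C=0$, hence $E=0$.
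\end{proof}

\begin{Pro}\label{basic}
Assume \eqref{dim}. If $n=k+1$, assume also that $\mF$ is given by a Riemannian submersion $\pi\colon M\to N$ with compact connected fibers. Then $P^h$ is basic.
\end{Pro}
\begin{proof}
We have to show that $s$ is basic. By \eqref{qe}, $Q_X$ and $E_X$ annihilate $X$. For real $X\neq0$ we regard them as endomorphisms of $X^\perp$. If $n>k+1$, then $A_X$ has a kernel on $X^\perp$. So for a unit vector $X$ the smallest eigenvalue of $Q_X$ is $-s$, and we are done.

Let $n=k+1$, and suppose that $s$ is not basic. Then $s$ is non-constant on every fiber over some open set $O\subset N$. We call a point fat if $A_X\colon X^\perp\to\mV$ is invertible for all real $X\neq0$. This is an open condition. By \eqref{qe} it holds wherever $s$ exceeds its minimum on the fiber.

We will find a fiber $L$ over $O$ with the following property. Let $\bar s=\max_Ls$. Near each point of $L$ where $s=\bar s$, and for all basic $X,Y$, there is a constant $c$ such that
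\begin{equation}\label{gron}
|ds(A_XY)|\leq c\,(\bar s-s)\quad\text{on }L.
\end{equation}
Such a point is fat, so the fields $A_XY$ span $TL$ near it. By Gronwall's inequality the set $\{s=\bar s\}$ is then open in $L$. So $s$ is constant on $L$, a contradiction.

To obtain \eqref{gron} we use the following remark. Suppose that on an open subset of $M$ we have $ds|_{\mH}=\omega(s)$, where $\omega(\sigma)$ is a smooth family of $1$-forms on $N$. Then
\begin{equation}\label{comm}
\begin{split}
2\,ds(A_XY)&=XYs-YXs-[X,Y]^hs\\
&=(d\omega+\omega\wedge\partial_\sigma\omega)(X,Y)\big|_{\sigma=s}.
\end{split}
\end{equation}
We distinguish three cases.

\smallskip
\emph{Case 1: At some $b\in O$ the characteristic polynomial of $Q_X$ depends on the unit vector $X$.}
Let $L=\pi^{-1}(b)$, and put
$$\tau(X,\sigma)=\tr(Q_X+\sigma)^{-1},\qquad e(X,\sigma)=\tr\bigl((Q_X+\sigma)^{-1}E_X\bigr).$$
At fat points \eqref{qe} gives, for all unit vectors $X$,
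\begin{equation}\label{lin}
\tr B_X+\tfrac12\tau(X,s)\,Xs=e(X,s).
\end{equation}
We read this as a linear system for the two linear forms $\tr B$ and $ds|_{\mH}$. Choose $\sigma_0>\min_Ls$ such that $\tau(\,.\,,\sigma_0)$ is not constant at $b$. For this value the homogeneous system $l_1+\frac12\tau\, l_2=0$ has only the trivial solution. Indeed, if $l_2\neq0$, then $l_1$ vanishes on $\ker l_2$ and is a multiple of $l_2$, so $\tau$ would be constant. Hence there are $2n$ unit vectors for which the equations \eqref{lin} have non-zero determinant at $(b,\sigma_0)$.

We extend these vectors to unit vector fields near $b$. By Cramer's rule $ds|_{\mH}=\omega(s)$, where the components of $\omega(\sigma)$ are quotients of polynomials in $\sigma$ whose coefficients are smooth functions near $b$. This holds in a neighborhood of each point of $L$ at which $s$ avoids a certain finite set. By \eqref{comm} there is a rational function $F$ with $ds(A_XY)=F(s)$ at these points of $L$. As $s$ tends to $\bar s$ on the compact connected manifold $L$, the left hand side tends to $0$. So $F$ has a zero at $\bar s$, and \eqref{gron} follows.

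\smallskip
\emph{Case 2: We are not in Case 1, and at some point of $O$ some $Q_X$ is not scalar.}
After shrinking $O$, the latter holds at every $b\in O$. Fix such a point $b$, and let $L=\pi^{-1}(b)$. We have $\det(Q_X+\sigma q)=q^k\chi(\sigma)$ with a polynomial $\chi$ independent of $X$. Put
$$\Psi(X,\lambda,\mu)=q^{-k}\det(\lambda Q_X+E_X+\mu q),$$
where the determinant is taken on $X^\perp$. This is a polynomial in $X$, $1/q$, $\lambda$ and $\mu$, and it is monic of degree $k$ in $\mu$. At the fat points of $L$, \eqref{qe} gives
\begin{equation}\label{psi}
\chi(s)\det(\lambda+B_X)=\Psi(X,\lambda,\lambda s-\tfrac12Xs).
\end{equation}

We claim that $\Psi$ is polynomial in $X$. Let $j\geq0$ be minimal such that $q^j\Psi$ is polynomial, and suppose $j>0$. For null $X$, equation \eqref{psi} shows that $q^j\Psi$ vanishes on the lines $\mu=\lambda s-\frac12Xs$ given by the fat points of $L$. These lines have infinitely many slopes. So $q^j\Psi$ vanishes for all null $X$ and all $\lambda,\mu$. It is therefore divisible by $q$, contrary to the choice of $j$. This proves the claim, and \eqref{psi} holds for all complex $X$.

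Choose orthonormal $e_1,e_2,e_3$ such that $e_1$ and $e_2$ are eigenvectors of $Q_{e_3}$ for different eigenvalues. Then $|A_{e_1}e_3|\neq|A_{e_2}e_3|$, so $a^*a\neq0$ for $X=e_1+ie_2$. Hence $a^*a\neq0$ for generic null $X$. For such $X$ the function $W$ has a finite pole $\lambda_0$. By Proposition \ref{tracefree} it has this pole at every point of $L$, so $\det(\lambda_0+B_X)=0$ on $L$. By \eqref{psi}, on the fat part of $L$ the function $\lambda_0s-\frac12Xs$ takes its values among the finitely many roots of $\Psi(X,\lambda_0,\,.\,)$. It is therefore locally constant there.

Generic null vectors span $T_bN\otimes\C$. So there is a linear form $\ell_b$ with
$$d^v(Xs)=\ell_b(X)\,d^vs$$
for all basic $X$, at all fat points of $L$. Here $d^v$ is the differential along the fiber. Evaluating along a local section of $\pi$ through a fat point with $d^vs\neq0$, we see that $\ell_b$ is real and depends smoothly on $b\in O$. Thus near every fat point $ds|_{\mH}=s\,\ell+\ell_0$ with basic $1$-forms $\ell$ and $\ell_0$. By \eqref{comm}, near a maximum point in $L$ the function $ds(A_XY)$ is an affine function of $s$. It vanishes at the maximum point, and \eqref{gron} follows.

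\smallskip
\emph{Case 3: Over $O$ we have $Q_X=\kappa I_X$ with a basic function $\kappa$.}
This is the remaining case. After changing $P_0$ by a basic multiple of $g$, we may assume $Q=0$. Then $E=0$, and \eqref{qe} gives $B_X=-Xs/2s$ on the fat set $\{s>0\}$. This means that the flows of basic horizontal fields preserve the metric $sg$ on the fibers. So $2A_XY=[X,Y]-[X,Y]^h$ is a Killing field for this metric. Its squared length is $4s^2\la I_XY,Y\ra$, and the length of a Killing field is constant along its own flow. Hence $ds(A_XY)=0$, and \eqref{gron} holds.
\end{proof}

\section{Foliations and Harmonic Morphisms on Conformally Flat Spheres}
Now let $g$ be a conformally flat metric on $S^m$ with $m\geq4$, and let $\mF$ be a Riemannian foliation for $g$. Theorem \ref{top} shows that \eqref{dim} holds, so in particular $n>k$. By Proposition \ref{basic}, $P^h$ is basic on an open dense set, and by continuity it is basic everywhere. It remains to produce a round metric from this information.

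By Kuiper's theorem \cite{Ku} we may assume $g=e^{2\psi}g_0$, with $g_0$ the round metric of curvature $1$. The map $\omega\mapsto e^{\psi(\omega)}(1,\omega)$ embeds $(S^m,g)$ isometrically into Minkowski space $\R^{m+1,1}$. Its image $M$ is a section of the future light cone, and we identify $S^m$ with $M$. The normal space at $x\in M$ is spanned by $x$ and a null vector $\hat x$ with $\la x,\hat x\ra=-1$. By the Gauss equation and \eqref{curv}, the flat derivative $D$ satisfies
\begin{equation}\label{gw}
\begin{split}
D_XY&=\nabla_XY+\la X,Y\ra\hat x-P(X,Y)x,\\
D_X\hat x&=-PX
\end{split}
\end{equation}
for all tangent vector fields $X,Y$. In this section orthogonality refers to $\R^{m+1,1}$, so
$$\mV_x^\perp=\R x\oplus\mH_x\oplus\R\hat x.$$
The points $y\neq x$ of $M\cap\mV_x^\perp$ correspond bijectively to the vectors $Z\in\mH_x$, by
\begin{equation}\label{yZ}
y=\gamma\bigl(\hat x+Z+\tfrac12|Z|^2x\bigr),\qquad\gamma=-\la x,y\ra>0.
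\end{equation}

\begin{Pro}\label{sym}
Let $x,y\in M$. If $y\perp\mV_x$, then $x\perp\mV_y$.
\end{Pro}
\begin{proof}
Assume $y\neq x$, and let $Z_0\in\mH_x$ correspond to $y$. As $n>k$, there is a unit vector $X_0\in\mH_x$ with $A_{X_0}Z_0=\rho X_0$. The span $\Pi$ of $x$, $X_0$ and $y$ has signature $(2,1)$. So $\Gamma=M\cap\Pi$ is a closed curve through $x$ and $y$. Let $X$ be its unit tangent field and $Z=\nabla_XX$. By \eqref{gw}, at each $c\in\Gamma$ the space $\Pi$ is spanned by $c$, $X$ and $\hat c+Z$.

Let $\Gamma_0\subset\Gamma$ be the closed set where $X$ and $Z$ are horizontal and $A_XZ=\rho X$. It contains $x$, because there $X=\pm X_0$ and $Z-Z_0\in\R X_0$. We show that $\Gamma_0$ is open. Then $y\in\Gamma_0$, and this gives $x\in\Pi\subset\mV_y^\perp$.

Since $P^h$ is basic, the system
$$\dot c=X,\qquad\bar\nabla_XX=Z,\qquad\bar\nabla_XZ=P^hX-\bigl(|Z|^2+P(X,X)\bigr)X$$
is an ordinary differential equation on the local base. It is the equation of conformal circles, see \cite{BEG}, with $P^h$ in place of the Schouten tensor. It preserves the conditions $|X|=1$ and $\la X,Z\ra=0$. We solve it with the initial values given by a point of $\Gamma_0$, and lift the solution horizontally through this point. Put $r=A_XZ-\rho X$. By \eqref{dA} and \eqref{drho},
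$$\bar\nabla_Xr=A'Z+AP^hX-\rho'X-\rho Z=-2Br.$$
Hence $r=0$ along the solution. Now \eqref{gw} gives
\begin{align*}
D_XX&=\hat c+Z-P(X,X)c,\\
D_X(\hat c+Z)&=r-\bigl(|Z|^2+P(X,X)\bigr)X-P(X,Z)c.
\end{align*}
So the span of $c$, $X$ and $\hat c+Z$ is constant, and equal to $\Pi$. The solution therefore parametrizes an open arc of $\Gamma$, and this arc lies in $\Gamma_0$.
\end{proof}

A vector $\xi=\alpha x+Y+\gamma\hat x\in\mV_x^\perp$ can be transported along any curve in the leaf through $x$, by keeping $\alpha$ and $\gamma$ constant and $Y$ basic. We call this the basic transport. It is linear and preserves scalar products. In the language of \cite{BEG}, it identifies $\mV_x^\perp$ with the tractor space of the base. For $U\in\mV_x$, let $D_U\xi\in\R^{m+1,1}$ be the derivative of the transported vector.

\begin{Lem}\label{transport}
Let $x,z\in M$, and let $\xi$ be a timelike vector orthogonal to $\mV_x$ and $\mV_z$. Then $\la D_U\xi,z\ra=0$ for all $U\in\mV_x$.
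\end{Lem}
\begin{proof}
We first show that
\begin{equation}\label{DUy}
D_Uy\in\mV_y\qquad\text{for }y\in M\cap\mV_x^\perp.
\end{equation}
This is clear for $y=x$. Let $\mD\subset M\times M$ be the submanifold of pairs $(x,y)$ with $x\neq y$ and $y\perp\mV_x$. By \eqref{yZ} it is diffeomorphic to the bundle $\mH$. On $\mD$ we consider the $1$-forms
$$\vartheta_1=\gamma^{-1}\la dx,y\ra=\la dx,Z\ra,\qquad\vartheta_2=\gamma^{-1}\la x,dy\ra.$$
Locally $\vartheta_1$ is the pull-back of the tautological form under the submersion $\mH\to TN\cong T^*N$. So the kernel of $d\vartheta_1$ consists of the velocities of curves along which $x$ stays in a leaf and $Z$ is basic. By Proposition \ref{sym}, $\mD$ is invariant under the exchange of $x$ and $y$, and this exchange takes $\vartheta_1$ to $\vartheta_2$. Hence $dy$ is vertical on the kernel of $d\vartheta_2$.

But $\vartheta_1+\vartheta_2=-d\log\gamma$, so the two kernels agree. Along a curve as above, $y$ therefore stays in a leaf. Both forms vanish on the curve, so $\gamma$ is constant. By \eqref{yZ}, $y$ moves by basic transport. This proves \eqref{DUy}.

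The space $\mV_x^\perp\cap\mV_z^\perp$ has dimension at least $m+2-2k\geq3$, and it contains a timelike vector. So it is spanned by points $y\in M$. For each of them $z\perp\mV_y$ by Proposition \ref{sym}, and $\la D_Uy,z\ra=0$ by \eqref{DUy}. The lemma follows by linearity.
\end{proof}

We can now prove the main result.

\begin{The}\label{main}
Let $g$ be a conformally flat metric on $S^m$ with $m\geq4$, and let $\mF$ be a Riemannian foliation for $g$. Then there is a positive function $f$, constant along the leaves, such that $f^{-2}g$ has constant curvature $1$. In particular $\mF$ is Riemannian for this round metric, and so it is one of the foliations of Theorem \ref{round}.
\end{The}
\begin{proof}
Let $H^{m+1}$ be the hyperbolic space of future unit timelike vectors. Consider the function
$$\Phi(\xi)=\max_{z\in M}\bigl(-\la\xi,z\ra\bigr).$$
It is sublinear on $\R^{m+1,1}$. On $H^{m+1}$ it is positive and proper, since $M$ is a compact section of the whole light cone. So it attains a minimum at some $p\in H^{m+1}$. As for Cartan's circumcenter, this point is unique. Indeed, for a second minimum point $p'$ we would have $p+p'=t\,p''$ with $p''\in H^{m+1}$ and $t>2$, and then $\Phi(p'')<\Phi(p)$.

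Let $x\in M$ be a point with $p\perp\mV_x$. Let $\xi(t)\in H^{m+1}$ be the basic transport of $p$ along a curve $x(t)$ in the leaf through $x$. The function $\Phi(\xi(t))$ is locally Lipschitz. Where it is differentiable, its derivative is $-\la\dot\xi(t),z\ra$, for any point $z$ at which the maximum is attained. At such a point $\xi(t)\perp T_zM$, so the derivative vanishes by Lemma \ref{transport}. Thus $\Phi(\xi(t))=\Phi(p)$, and uniqueness gives $\xi(t)=p$. Hence $p\perp\mV$ along the whole leaf through $x$. This means that
$$f=-\la p,\,.\,\ra\colon M\to(0,\infty)$$
is constant on this leaf.

Now let $L$ be any leaf. Its closure is a compact union of leaves, each of which is dense in it, see \cite{Mo}. At a maximum point $x$ of $f$ on $\bar L$ we have $p\perp\mV_x$. So $f$ is constant on the leaf through $x$, and therefore on $\bar L$.

Finally, the map $x\mapsto x/f(x)$ is an isometry from $(M,f^{-2}g)$ onto the section of the light cone by the hyperplane $\la p,\,.\,\ra=-1$. This section is a unit sphere.
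\end{proof}

\begin{The}\label{hopf}
Let $g$ be a conformally flat metric on $S^m$ with $m\geq4$, and let $\pi\colon(S^m,g)\to(N,h)$ be a conformal submersion with connected fibers. Then $\pi$ is a Hopf fibration, up to conformal diffeomorphisms of domain and target.
\end{The}
\begin{proof}
The submersion is Riemannian for $\Lambda^2g$. The function $f$ which Theorem \ref{main} provides for this metric descends to $N$. So $\pi$ is a Riemannian submersion from the round sphere $(S^m,f^{-2}\Lambda^2g)$ onto $(N,f^{-2}h)$, and Theorem \ref{round} applies.
\end{proof}

If the fibers are not connected, the theorem applies to the lift of $\pi$ to the universal covering of $N$. We turn to harmonic morphisms.

\begin{Cor}\label{morph}
Up to isometries, the submersive harmonic morphisms with connected fibers on conformally flat spheres of dimension $m\geq4$ are exactly the maps
$$\pi\colon\bigl(S^m,e^{2(n-2)\phi\circ\pi}g_0\bigr)\to\bigl(N^n,c\,e^{2(m-2)\phi}h_0\bigr).$$
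Here $\pi\colon(S^m,g_0)\to(N^n,h_0)$ is a Hopf fibration, $\phi$ is any function on $N$, and $c>0$ is a constant.
\end{Cor}
\begin{proof}
By Theorem \ref{hopf} we may assume that $\pi$ is a Hopf fibration and that the metrics are $g=e^{2\psi}g_0$ and $h=e^{2\nu}h_0$. The Hopf fibration intertwines the Laplacians of $g_0$ and $h_0$. For a local function $F$ on $N$, with $\Delta=\operatorname{div}\operatorname{grad}$, we get
\begin{align*}
e^{2\psi}\Delta_g(F\circ\pi)&=(\Delta_{h_0}F)\circ\pi+(m-2)\,g_0(d\psi,\pi^*dF),\\
e^{2\nu}\Delta_hF&=\Delta_{h_0}F+(n-2)\,h_0(d\nu,dF).
\end{align*}
The differential of a local harmonic function can be prescribed at a point. So $\pi$ is a harmonic morphism if and only if $(m-2)\psi-(n-2)\nu\circ\pi$ is constant in horizontal directions. The horizontal distribution of a Hopf fibration is bracket generating, so this holds if and only if the function is constant.
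\end{proof}

\begin{Cor}
Up to a M\"obius transformation, every conformal foliation of codimension $n\geq3$ of a round sphere is one of the foliations of Theorem \ref{round}.
\end{Cor}
\begin{proof}
By Zhukova \cite{Zh}, a conformal foliation of codimension at least $3$ on a compact manifold is Riemannian for some metric, or it is transversely modeled on the M\"obius sphere $S^n$. In the second case it is given by a global developing submersion to $S^n$, since $S^m$ is simply connected. In both cases there is a holonomy invariant transverse volume. We rescale $g_0$ so that it induces this volume on $\mH$. Then the foliation is Riemannian, and Theorem \ref{main} applies.
\end{proof}

The last corollary covers lens spaces and the real, complex and quaternionic projective spaces.

\begin{Cor}
Let a non-trivial compact group $G$ act freely and isometrically on the round $S^m$, $m\geq4$. Then every conformal submersion $S^m/G\to N$ with connected fibers is Riemannian after a conformal change of the metric of $N$.
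\end{Cor}
\begin{proof}
The composition $S^m\to N$ is a conformal submersion with $G$-invariant dilation $\Lambda$. For $g=\Lambda^2g_0$ the section $M$ is $G$-invariant, so $G$ fixes the point $p$ in the proof of Theorem \ref{main}. As $G$ has no fixed point on $S^m$, we get $p=(1,0)$ and $f=\Lambda$. Hence $\Lambda$ is constant along the fibers.
\end{proof}

\section{Conformal Submersions on the $3$-Sphere}
For $n=2$ the space $X^\perp/X$ is trivial, and the method of Section \ref{null} gives nothing. Analytic conformal foliations in dimension $3$ correspond to complex surfaces in twistor space, see \cite{BE} and \cite{He2}. The following examples come from suitable surfaces close to a plane, but they can be verified directly. They show that Theorems \ref{main} and \ref{hopf} fail for $m=3$.

Let $F=\sum_{j\geq5}c_ju^j$ be a complex polynomial with $|F|<1$ and $|F'|<1$ on the disc $|u|\leq2$. Put $G=\sum_j\frac{j}{j-2}c_ju^{j-1}$, so that $uG'-G=F'$. By the contraction principle and the implicit function theorem, the equations
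$$u=z-\bar w\,F(u),\qquad v=w+\bar z\,F(u)-G(u),\qquad|u|<2,$$
define smooth functions $u,v$ of $(z,w)\in S^3\subset\C^2$.

\begin{The}\label{three}
The map $\pi_F=[u:v]\colon S^3\to\C P^1$ is a conformal submersion of the round sphere. Different polynomials give different fibrations. For $F\neq0$ the fibration is not the image of the Hopf fibration under a M\"obius transformation.
\end{The}
\begin{proof}
Let $\alpha=z\,dw-w\,dz$ and $i\vartheta=\bar z\,dz+\bar w\,dw$. Then $\operatorname{Re}\alpha$, $\operatorname{Im}\alpha$, $\vartheta$ is an orthonormal coframe of $S^3$. With $\zeta=F(u)$ we compute
\begin{align*}
u\,dv-v\,du&=(z-\bar w\zeta)\,d(w+\bar z\zeta)-(w+\bar z\zeta)\,d(z-\bar w\zeta)-d\zeta\\
&=\alpha-2i\zeta\,\vartheta+\zeta^2\bar\alpha .
\end{align*}
This complex $1$-form has no zeros, and it is null. So $u$ and $v$ have no common zero, and $\pi_F$ is a conformal submersion.

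The direction of the fibers determines $\zeta$ up to $\zeta\mapsto-1/\bar\zeta$. Since $|\zeta|<1$, the fibration determines $\zeta$, then $u=z-\bar w\zeta$, and finally $F$.

Let $K_0$ be the Killing field tangent to the Hopf fibration $\pi_0$. Suppose that the fibers of $\pi_F$ are tangent to a nowhere vanishing conformal vector field $K$. At $(z,w)=(0,1)$ we have $u=0$, so $\zeta$ vanishes there to order at least $5$. The same is then true for $K\wedge K_0$. In stereographic coordinates this bivector is a polynomial of degree at most $4$. So it vanishes identically, the two fibrations agree, and $F=0$.
\end{proof}

\begin{thebibliography}{BEG}

\bibitem[BEG]{BEG} T. N. Bailey, M. G. Eastwood, A. R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994), 1191--1217.

\bibitem[BE]{BE} P. Baird, M. Eastwood, \emph{CR geometry and conformal foliations}, arXiv:1011.4717.

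\bibitem[BW]{BW} P. Baird, J. C. Wood, \emph{Harmonic morphisms between Riemannian manifolds}, Oxford University Press, 2003.

\bibitem[Br]{Br} R. L. Bryant, \emph{Harmonic morphisms with fibers of dimension one}, Comm. Anal. Geom. 8 (2000), 219--265.

\bibitem[Gh]{Gh} \'E. Ghys, \emph{Feuilletages riemanniens sur les vari\'et\'es simplement connexes}, Ann. Inst. Fourier 34 (1984), 203--223.

\bibitem[GG]{GG} D. Gromoll, K. Grove, \emph{The low-dimensional metric foliations of Euclidean spheres}, J. Differential Geom. 28 (1988), 143--156.

\bibitem[GW]{GW} D. Gromoll, G. Walschap, \emph{Metric foliations and curvature}, Birkh\"auser, 2009.

\bibitem[He1]{He1} S. Heller, \emph{Harmonic morphisms on conformally flat $3$-spheres}, arXiv:0902.4558.

\bibitem[He2]{He2} S. Heller, \emph{Conformal fibrations of $S^3$ by circles}, arXiv:1312.0849.

\bibitem[Ku]{Ku} N. H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. 50 (1949), 916--924.

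\bibitem[LW]{LW} A. Lytchak, B. Wilking, \emph{Riemannian foliations of spheres}, Geom. Topol. 20 (2016), 1257--1274.

\bibitem[Mo]{Mo} P. Molino, \emph{Riemannian foliations}, Birkh\"auser, 1988.

\bibitem[P]{P} R. Pantilie, \emph{Harmonic morphisms with one-dimensional fibres on conformally-flat Riemannian manifolds}, arXiv:math/0610361.

\bibitem[W1]{W1} B. Wilking, \emph{Index parity of closed geodesics and rigidity of Hopf fibrations}, Invent. Math. 144 (2001), 281--295.

\bibitem[W2]{W2} B. Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. 17 (2007), 1297--1320.

\bibitem[Za]{Za} T. Zawadzki, \emph{On conformal submersions with geodesic or minimal fibers}, Ann. Global Anal. Geom. 58 (2020), 191--205.

\bibitem[Zh]{Zh} N. I. Zhukova, \emph{Attractors and an analog of the Lichn\'erowicz conjecture for conformal foliations}, Sibirsk. Mat. Zh. 52 (2011), 555--574.

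\end{thebibliography}

\end{document}
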